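\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Failure of scattering for NLKG on the line]{Failure of scattering
for NLKG with a positive nonlinear energy on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that positivity of the nonlinear energy does not imply energy
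scattering for the gauge-invariant nonlinear Klein--Gordon equation. Adding a
non-negative, compactly supported term to the energy of a defocusing,
mass-supercritical power, we obtain an equation on the line that has no
solitary wave, but has a time-periodic, exponentially localized solution. The
profile of this solution is a geodesic loop of a Jacobi metric, and its
radiation is cancelled by using the nonlinearity as a control.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with complex-valued solutions of the one dimensional
nonlinear Klein--Gordon equation
\begin{equation}
\partial_t^2u-\partial_x^2u+u+F'(|u|^2)u=0,\qquad
(u,\partial_tu)(0)\in H^1(\R)\times L^2(\R),\label{eq:kg}
\end{equation}
where $F$ is real, of class $C^2$, and $F(0)=F'(0)=0$. The energy
\[
E(u)=\int|\partial_tu|^2+|\partial_xu|^2+|u|^2+F(|u|^2)
\]
is conserved, so all solutions are global when $F\geq0$. A solution
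\emph{scatters} if it is asymptotic in $H^1\times L^2$, as $t\to\pm\infty$, to
solutions of the equation with $F=0$.

Large data scattering goes back to Morawetz and Strauss \cite{MS}. It was
obtained in the energy space by Brenner \cite{Br} and by Ginibre and Velo
\cite{GV} in dimensions three and higher, and by Nakanishi \cite{N1,N2} in
dimensions one and two. In particular, all solutions of (\ref{eq:kg}) scatter
when $F'(|u|^2)=|u|^\alpha$ with $\alpha>4$. Apart from growth conditions at
zero and infinity, these results rest on the repulsivity condition
\begin{equation}
\rho F'(\rho)\geq F(\rho)\quad\text{for all }\rho\geq0,\label{eq:rep}
\end{equation}
which gives a sign to the Morawetz identity. In the other direction, as soon
as $F$ takes a negative value there are standing waves $e^{i\omega t}\phi(x)$
\cite{BL}, which do not scatter. The weaker condition
\begin{equation}
F(\rho)\geq0\quad\text{for all }\rho\geq0\label{eq:pos}
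\end{equation}
is therefore necessary. If solitary waves were the only obstruction to
scattering, as the soliton resolution picture suggests, it would also be
sufficient. To our knowledge, whether (\ref{eq:rep}) can be replaced by
(\ref{eq:pos}) has remained open. We show that it cannot.

\begin{thm}\label{thm:main}
Let $\alpha\geq6$ be an even integer and let $\ell\geq2$. There exists a
function $W\geq0$ of class $C^\ell$, compactly supported in $(0,\infty)$ and
with $\sup|W'|$ as small as we wish, such that (\ref{eq:kg}) with
\[
F(\rho)=\frac{2}{\alpha+2}\,\rho^{\frac{\alpha+2}{2}}+W(\rho)
\]
has a non-zero $C^2$ solution that is periodic in time and decays
exponentially in space, together with its first derivatives. This equation
has no non-zero standing wave in $H^1$, and yet not all of its finite energy
solutions scatter.
\end{thm}

Localized periodic solutions, or breathers, are exceptional. Those of the
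sine-Gordon equation are destroyed by most perturbations (Denzler \cite{De},
Birnir, McKean and Weinstein \cite{BMW}), and small odd ones do not exist
(Kowalczyk, Martel and Mu\~noz \cite{KMM}). For focusing equations, breathers
exist to all orders of a formal expansion, but an exponentially small
radiation generally remains: see Segur and Kruskal \cite{SK}, Lu \cite{Lu}, and
Gomide, Guardia, Seara and Zeng \cite{GGSZ}. Blank, Chirilus-Bruckner,
Lescarret and Schneider \cite{BCLS} suppressed this radiation by designing
spatially periodic coefficients. We use the same kind of expansion and, as in
\cite{We,BCLS,GGSZ}, we treat $x$ as the evolution variable.

There are two difficulties. The first is that a scalar envelope can only turn
back at a zero of its potential, which is excluded when $F>0$. We use instead
an elliptically polarized wave
\[
u\approx a(\eps x)\cos t+ib(\eps x)\sin t .
\]
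Its envelope $(a,b)$ moves in a plane, and can leave the origin and return to
it without ever stopping. We find such a loop in Section 3, with $a$ even and
$b$ odd. Long-lived solutions with these parities have been observed
numerically for attractive nonlinearities, under the name of charge-swapping
Q-balls \cite{CSZ}. The second difficulty is that all the higher harmonics
radiate. A small oscillatory change of $F$ emits waves from the points where a
level curve of $|u|$ is tangent to a wave front. In Section 5 we use this to
solve approximately a moment problem, of the kind that arises in control theory
\cite{Ru}. An iteration of Nash--Moser type \cite{Mo,Ho1} then cancels the
radiation exactly in Section 6.

\begin{rem}
Solutions of small energy are small in $L^\infty$. They do not see $W$, so they
scatter by \cite{N1}. The solution of Theorem \ref{thm:main} has a compact
orbit in the energy space. Thus the rigidity step of the method of Kenig and
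Merle \cite{KM}, see \cite{IMN} for Klein--Gordon equations, is false under
(\ref{eq:pos}) alone.
\end{rem}

\begin{rem}
The construction uses both the dimension and the two real components of $u$. It
does not decide the corresponding questions for real-valued solutions, in
higher dimensions, or for the Schr\"odinger equation. The regularity $\ell$ is
arbitrary but finite.
\end{rem}

\subsection*{Notations.}
From Section 2.2 on, functions of $t$ are $2\pi$-periodic, $\langle\cdot\rangle$
is the mean in $t$, and $H^m$ is the Sobolev space in $t$. Solutions and source
terms are taken in the class
\begin{equation}
v(t)=\sum_{n\geq1\text{ odd}}a_n\cos nt+ib_n\sin nt,\qquad a_n,b_n\in\R.
\label{eq:class}
\end{equation}
Equivalently, $v(-t)=\overline{v(t)}$ and $v(t+\pi)=-v(t)$, so this class is
preserved by gauge-invariant nonlinearities. We write $P$ for the projection
on $n=1$, identify $Pv$ with $(a_1,b_1)\in\R^2$, and set
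\[
\Pi=1-P,\qquad k_n=\sqrt{n^2-1}.
\]
The slow variable is $y=\eps x$. The notation $f\lesssim g$ means $f\leq Cg$
with $C$ independent of $\eps$; other dependences are specified where they
matter.

\section{Preliminaries}

\subsection{Standing waves and periodic solutions}

The last sentence of Theorem \ref{thm:main} follows from the rest of the
statement by an elementary observation.

\begin{prop}\label{prop:nosol}
If $F>0$ on $(0,\infty)$, then (\ref{eq:kg}) has no solution
$e^{i\omega t}\phi(x)$ with $\omega\in\R$ and $0\neq\phi\in H^1(\R)$. Moreover,
a non-zero time-periodic solution of finite energy does not scatter.
\end{prop}

\begin{proof}
Both $\phi$ and $\phi'$ vanish at infinity, so the first integrals of the
equation for $\phi$ give
\[
\im(\bar\phi\phi')=0,\qquad|\phi'|^2=(1-\omega^2)|\phi|^2+F(|\phi|^2).
\]
At a maximum of $|\phi|$ we thus have $\phi'=0$, which forces $\omega^2>1$. But
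then the last right-hand side is negative where $|\phi|$ is small and non-zero.
The second claim holds because free solutions tend to zero in
$L^2_{\rm loc}(\R)$.
\end{proof}

\subsection{Energy estimates in the space variable}

Fix $L>0$ and let $X=L/\eps$. On $0\leq x\leq X$, with Cauchy data at $x=X$, we
consider the wave equation
\begin{equation}
\partial_x^2v=\partial_t^2v+v+\V v+S.\label{eq:lin}
\end{equation}
Here $\V(t,x)$ is a real-linear map of $\mathbb C$, and multiplication by $\V$
preserves (\ref{eq:class}). Norms $L^pH^m$ are taken over $x\in[0,X]$. We set
\[
|v|_m=\|\Pi v\|_{H^{m+1}}+\|\partial_xv\|_{H^m}+\eps|Pv|,
\]
so that $\|v\|_{H^{m+1}}\lesssim\eps^{-1}|v|_m$.

\begin{lem}\label{lem:energy}
If $\|\V\|_{L^\infty}\lesssim\eps^2$, then for every integer $m\geq0$
\[
\sup_{[0,X]}|v|_m\lesssim|v(X)|_m+\|S\|_{L^1H^m}
+\|\V\|_{L^1H^m}\|v\|_{L^\infty}.
\]
The last term can be omitted when $\|\V\|_{L^\infty H^m}\lesssim\eps^2$, in
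particular for $m=0$.
\end{lem}

\begin{proof}
When $\V=0$ and $S=0$, the modes $n\geq3$ are harmonic oscillators of frequency
$k_n$, whose energies are conserved, and $|\partial_x(\eps Pv)|\lesssim
\eps|v|_m$. Moreover
$\|\V v\|_{H^m}\lesssim\eps^2\|v\|_{H^m}+\|\V\|_{H^m}\|v\|_{L^\infty}$. The
first term is $O(\eps|v|_m)$, and so is the second if
$\|\V\|_{H^m}\lesssim\eps^2$. Since $\eps X=L$, Gronwall's lemma concludes.
\end{proof}

We will extend solutions to $x<0$ by $u(t,-x)=\overline{u(t,x)}$. The
obstruction to doing so is the \emph{defect} $\D v=(r_n)_{n\text{ odd}}$, given
by
\[
r_1=\eps^{-1}a_1'(0)+ib_1(0),\qquad r_n=a_n'(0)+ik_nb_n(0)\quad(n\geq3).
\]
We measure it with the norms
\[
\|r\|_m^2=|r_1|^2+\sum_{n\geq3}k_n^{2m+1}|r_n|^2,
\]
so that $\|\D v\|_m\lesssim\eps^{-1}|v(0)|_{m+1}$. We denote by $r_{\leq N}$
and $r_{>N}$ the parts of $r$ where $k_n\leq N$ and $k_n>N$. In particular,
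$r_{>1}$ consists of all the modes $n\geq3$.

Suppose that $\V=0$, $PS=0$ and that the data at $X$ vanish. Each mode is then
given by Duhamel's formula with the kernel $k_n^{-1}\sin k_n(x'-x)$. As $\re S$
is even and $\im S$ is odd in $t$, we find
\begin{equation}
(\D v)_n=-\frac1\pi\int_0^X\!\!\int_0^{2\pi}S(t,x)\cos(nt+k_nx)\,dt\,dx,
\qquad n\geq3.\label{eq:duh}
\end{equation}
One integration by parts in Duhamel's formula also gives, in this case,
\begin{equation}
\sup_{[0,X]}|v|_1\lesssim\|S\|_{L^\infty L^2}+\|\partial_xS\|_{L^1L^2}.
\label{eq:ibp}
\end{equation}

\section{The slow profile}

\subsection{A geodesic loop}

Let $R=100$. We fix smooth functions $\Theta,\chi:[0,\infty)\to[0,1]$ as
follows. The function $\Theta$ vanishes outside $(1,R^2)$, equals $1$ on
$[2,R^2/2]$ and is non-increasing on $[2,\infty)$. The function $\chi$ vanishes
on $[0,2]$ and equals $1$ on $[3,\infty)$. For small $\gamma>0$ we set
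\[
\mu=\gamma^2,\qquad
G(\rho)=\Theta(\rho)+\gamma\chi(\rho)+\mu\rho(1-\chi(\rho)).
\]
Then $G(\rho)=\mu\rho$ on $[0,1]$, $G=\gamma$ on $[R^2,\infty)$, and
\begin{equation}
G(\rho)-\mu\rho\geq\frac\gamma2\chi(\rho)\qquad\text{for }
0\leq\rho\leq\frac1{2\gamma}.\label{eq:Gpos}
\end{equation}
The envelope $\ba=(a,b)$ will solve
\begin{equation}
\ba''=\nabla\U(\ba),\qquad
\U(a,b)=\langle G(a^2\cos^2t+b^2\sin^2t)\rangle.\label{eq:ode}
\end{equation}
With $u_0=a\cos t+ib\sin t$, this reads
$\partial_y^2u_0=P(G'(|u_0|^2)u_0)$.

\begin{prop}\label{prop:loop}
Let $q>0$. For $\gamma$ small enough, (\ref{eq:ode}) has a solution on
$[0,\infty)$, tending to $0$ at infinity, with the following properties, where
$A=a(0)$.
\begin{enumerate}
\item[(i)] $a'(0)=b(0)=0$, $b'(0)>0$ and $A^2+1\leq1/(4\gamma)$. Moreover
$0\leq b<a$ everywhere, and $a(y)<A$ for $y>0$.
\item[(ii)] $b<A/2$ everywhere, and $a$ takes the value $A/2>3$ at exactly one
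point $y_0$, where $a'\neq0$.
\item[(iii)] The value $3$ is taken by $b$ at exactly two points $y_1,y_2$, and
by $a$ at exactly one point $y_3$. The numbers $|b'(y_2)|$ and $|a'(y_3)|$ are
non-zero and at most $\frac32|b'(y_1)|$, and
\begin{equation}
\big(|b'|(a^2-b^2)\big)(y_1)\leq\frac{q^2}{100}\big(|b'|(a^2-b^2)\big)(y_2).
\label{eq:dom}
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, constants do not depend on $\gamma$.

\textbf{The potential.} For $a\geq2R$ and $0\leq b\leq R$, the substitution
$p=\sqrt{a^2-b^2}\cos t$ gives
\[
\U(a,b)=\gamma+\frac2\pi\int_0^{\sqrt{R^2-b^2}}
\frac{G(b^2+p^2)-\gamma}{\sqrt{a^2-b^2-p^2}}\,dp .
\]
The function $G-\gamma$ takes values in $[-\gamma,1]$, is non-negative on
$[2,\infty)$, and equals $1$ on $[3,R^2/2]$. Hence, in this region,
\begin{equation}
\gamma\leq\U\leq\gamma+\frac Ra,\qquad
-\frac C{a^2}\leq\partial_a\U\leq0,\label{eq:U1}
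\end{equation}
and in addition
\begin{equation}
\U\geq\frac R{4a},\qquad\partial_a\U<0\qquad\text{if }b\leq R/2.\label{eq:U2}
\end{equation}
Note also that $\U=\gamma$ when $a,b\geq R$.

\textbf{A minimization problem.} For an interval $I$, let
\[
\A_I(\ba)=\int_I\frac12|\ba'|^2+\U(\ba)\,dy
=\int_I\big\langle|\partial_yu_0|^2+G(|u_0|^2)\big\rangle\,dy .
\]
This is at least the Jacobi length $\int_I\sqrt{2\U}\,|\ba'|$, with equality for
a suitable parametrization of the path. Let
$d(\varrho)=2\int_0^\varrho\sqrt{G(p^2)}\,dp$ and
$d_0=2\int_0^R\sqrt{\Theta(p^2)}\,dp$. For a path tending to $0$, completing
the square gives
\begin{equation}
\A_{[y,\infty)}=\big\langle d(|u_0(\cdot,y)|)\big\rangle
+\int_y^\infty\Big\langle\Big|\partial_yu_0
+\sqrt{G(|u_0|^2)}\frac{u_0}{|u_0|}\Big|^2\Big\rangle.\label{eq:bog}
\end{equation}
If $a>0$, then $|u_0|\geq R$ outside a set of times of measure $O(1/a)$, so
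\begin{equation}
\big\langle d(|u_0(\cdot,y)|)\big\rangle\geq d_0-\frac C{a(y)}.\label{eq:d0}
\end{equation}

Let $A_1\geq4R$ be a large constant. We minimize $\A=\A_{[0,\infty)}$ over the
paths in $H^1((0,\infty),\R^2)$ with $a(0)\geq A_1$ and $b(0)=0$. Since
$G(\rho)\geq\mu\min(\rho,1)$, minimizing sequences are bounded in $L^\infty$,
hence in $H^1$, and a minimizer exists. The action does not increase if we
replace $(a,b)$ by $(\max(|a|,|b|),\min(|a|,|b|,R))$. We may thus assume that
$0\leq b\leq\min(a,R)$.

Put $B=\gamma^{-1/3}$. By (\ref{eq:U1}), the polygonal path through $(B,0)$,
$(B,R)$, $(R,R)$ and $(0,0)$ has Jacobi length at most
$d_0+C(B^{-1/2}+\gamma^{1/2}B)$. So the minimizer satisfies
\begin{equation}
\A\leq d_0+C\gamma^{1/6}.\label{eq:upper}
\end{equation}
Now split the minimizer at the first point where $a=A/2$. By (\ref{eq:U1}) and
(\ref{eq:U2}), the first part has length at least
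$c(A^{-1/2}+\gamma^{1/2}A)$. By (\ref{eq:bog}) and (\ref{eq:d0}), the second has
action at least $d_0-C/A$. We fix $A_1$ so large that
$C/A\leq\frac c2A^{-1/2}$ for $A\geq A_1$. Comparing with (\ref{eq:upper}), we
obtain
\[
\gamma^{-1/3}\lesssim A\lesssim\gamma^{-1/3}.
\]
For small $\gamma$ the constraint $a(0)\geq A_1$ is therefore inactive. The
minimizer solves (\ref{eq:ode}), with $a'(0)=0$ and $|\ba'|^2=2\U(\ba)$. In
particular $b'(0)>0$. If it met the diagonal $a=b$, it would do so
tangentially, and would lie in the diagonal by uniqueness. Hence $b<a$.

\textbf{Monotonicity of $a$.} We have $a''\leq0$ as long as $\ba$ stays in
$\Omega=\{a\geq2R\}\cup\{b\geq2\}$, by (\ref{eq:U1}) and because $G'\leq0$ on
$[3,\infty)$. As $a''(0)<0$, it follows that $a'<0$ for $y>0$ until the first
exit from $\Omega$. The exit point lies in $\{2\leq a\leq2R,\ b\leq2\}$, and
$\U\geq c$ on a fixed neighbourhood of this set. So an action of at least some
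constant $c_0>0$ has been spent before the exit. At any later point,
(\ref{eq:bog})--(\ref{eq:upper}) give $d_0-C/a(y)\leq d_0-c_0/2$, that is,
$a(y)\lesssim1$. This proves (i) and (ii).

\textbf{Crossings with $a\geq A_1$.} Suppose that $b(y_*)=3$ and
$a_*=a(y_*)\geq A_1$. For small $\gamma$ we have $\gamma\leq R/a_*$. Replacing
the initial part of the path by the segment from $(a_*,0)$ to $(a_*,3)$, we
deduce from minimality that
\[
2\int_0^{y_*}\U(\ba)\,dy=\A_{[0,y_*]}\leq6\sqrt{R/a_*}.
\]
By (\ref{eq:U2}), joining $(a_*,3)$ to the circle of radius $R/4$ around it
costs at least $\frac R8\sqrt{R/a_*}$, which is larger. So $\ba([0,y_*])$ lies
inside this circle, where $\U$ is comparable to $1/A$. Hence
$y_*\lesssim A^{1/2}$, and $|a'|\lesssim A^{-3/2}$ on $[0,y_*]$ by
(\ref{eq:U1}). As $b'^2=2\U-a'^2$, we conclude that
\begin{equation}
a\sim A,\qquad b'\sim A^{-1/2}\qquad\text{on }[0,y_*].\label{eq:far}
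\end{equation}
In particular, $y_*$ is the first point where $b=3$.

\textbf{Crossings with $a\leq A_1$.} Suppose now that $a(y_*)\leq A_1$ and
$3\in\{a(y_*),b(y_*)\}$. We claim that
\begin{equation}
\ba(y_*)\to(3,3),\qquad\ba'(y_*)\to(-1,-1)\qquad\text{as }\gamma\to0,
\label{eq:near}
\end{equation}
uniformly over such points. As $\ba'$ is bounded, $y_*\to\infty$. By
(\ref{eq:ode}), along any sequence $\gamma\to0$ the translates
$\ba(y_*+\cdot)$ have a subsequence that converges in $C^1([-1,1])$. By
(\ref{eq:d0}) and (\ref{eq:upper}), the integral in (\ref{eq:bog}) with $y=0$
tends to zero. The limit therefore satisfies
\[
|u_0|\,\partial_yu_0=-\sqrt{\Theta(|u_0|^2)}\,u_0\quad\text{for all }t.
\]
Take the real part at the centre of the interval. It says that
$\sqrt{\Theta(p^2)}=-pa'/a$ for all $p\in[b,a]$. Since $3\in[b,a]$ and
$\Theta=1$ near $9$, this forces $a=b=3$ and $a'=-1$. The imaginary part then
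gives $b'=-1$, and (\ref{eq:near}) follows.

For small $\gamma$, every crossing of the level $3$ by $a$ is thus downwards,
so there is exactly one, $y_3$. By (\ref{eq:near}) and the bound on $\ba''$, the
function $b$ crosses this level downwards at some $y_1$ close to $y_3$. Since
$b(0)=0$, it has an earlier crossing $y_2$ with $b'\geq0$, which must be of the
type (\ref{eq:far}). All later crossings are downwards, so $y_1$ is the only
other one. Finally, $|b'|(a^2-b^2)$ tends to $0$ at $y_1$ and is comparable to
$A^{3/2}$ at $y_2$. This proves (iii).
\end{proof}

\subsection{The linearized slow problem}

Given such a solution, we fix $L$ so that $|\ba|\leq1/2$ on $[L,\infty)$. There
(\ref{eq:ode}) is linear and $\ba'=-\sqrt\mu\,\ba$. We do not know whether the
loop is non-degenerate, so we allow one extra parameter in the nonlinearity. For
$\psi\in C_c^\infty((3,\infty))$ and $\zeta\in\R^3$, let $\phi$ solve
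\begin{equation}
\phi''=\nabla^2\U(\ba)\phi+\zeta_3P(\psi(|u_0|^2)u_0),\qquad
\phi(L)=(\zeta_1,\zeta_2),\quad\phi'(L)=-\sqrt\mu\,\phi(L),\label{eq:jac}
\end{equation}
and set $T\zeta=\phi_1'(0)+i\phi_2(0)$.

\begin{lem}\label{lem:T}
One can choose $\psi$ so that $T:\R^3\to\mathbb C$ is onto.
\end{lem}

\begin{proof}
Taking $\phi=\ba'$ and $\zeta_3=0$, we see that the range contains
$a''(0)+ib'(0)\neq0$. Let $\xi$ solve $\xi''=\nabla^2\U(\ba)\xi$ with
$\xi(0)=(b'(0),0)$ and $\xi'(0)=(0,a''(0))$. For $\zeta=(0,0,1)$, integrating
the derivative of $\xi\cdot\phi'-\xi'\cdot\phi$ gives
\[
b'(0)\phi_1'(0)-a''(0)\phi_2(0)
=-2\int_0^L\big\langle\psi(|u_0|^2)(\xi_1a\cos^2t+\xi_2b\sin^2t)\big\rangle\,dy.
\]
By Proposition \ref{prop:loop} (i), $|u_0|^2$ reaches $A^2$ only at $y=0$,
$t\in\pi\mathbb Z$, where the last factor equals $Ab'(0)>0$. If $\psi\geq0$ is
supported close to $A^2$ and $\psi(A^2)>0$, the integral is positive. So
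$T(0,0,1)$ is not a real multiple of $a''(0)+ib'(0)$.
\end{proof}

\section{Non linear estimates}

We now fix
\begin{equation}
\sigma=\ell+30,\qquad s=\sigma+1,\qquad q=2^{-8s},\label{eq:param}
\end{equation}
then $\gamma$, $\ba$, $L$ and $\psi$ as in Section 3. An integer $J\geq15$ will
be chosen in Section 6, and $\eps$ is taken small after all these choices. Only
Sobolev indices $m\leq30s$ will be used. Implicit constants may depend on
$\alpha$ and on all the quantities just listed, except $\eps$.

Let $I_0$ and $I_1$ be short, disjoint, compact intervals in $(3,A^2)$, centred
at $A^2/4$ and at $9$. Their lengths are fixed in Section 5, independently of
$J$ and $\eps$. Let $\tau=\eps^{2J+4}$, and let $f\in C_c^\infty([0,\infty))$ be
equal to $\rho^{\alpha/2}$ on $[0,1/\gamma]$. We study
\begin{equation}
\partial_x^2u=\partial_t^2u+u+g(u),\qquad
g(u)=\big(\eps^2G'+\eps^2\beta_3\psi+\tau f+h\big)(|u|^2)\,u.\label{eq:main}
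\end{equation}
The unknowns are a real function $h\in C_c^\infty(I_0\cup I_1)$ and a parameter
$\beta\in\R^3$ close to $\beta^0=(a(L),b(L),0)$, whose first two components
determine the solution at infinity.

\subsection{The tail and the approximate solution}

Let $\kappa=\eps\sqrt\mu$.

\begin{lem}\label{lem:tail}
Equation (\ref{eq:main}) has a solution on $x\geq X$ of the form
\[
u=e^{-\kappa(x-X)}(\beta_1\cos t+i\beta_2\sin t)+w,
\]
where $w$ depends only on $(\beta_1,\beta_2)$, smoothly, and satisfies
\[
\|w\|_{H^{m+1}}+\|\partial_xw\|_{H^m}\lesssim\eps^{2J+2}e^{-2\kappa(x-X)},
\]
as do its first two derivatives in $\beta$.
\end{lem}

\begin{proof}
For $|u|\leq1$ we have $g(u)=\kappa^2u+\tau|u|^\alpha u$. We solve for $w$ by
Duhamel's formula from $x=+\infty$. The kernel is
$\kappa^{-1}\sinh\kappa(x'-x)$ for $n=1$, and is oscillatory and $O(1/n)$ for
$n\geq3$. With the weight $e^{2\kappa(x-X)}$, the Duhamel operator thus has
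norm $O(\kappa^{-2})$. The nonlinearity is a polynomial and
$\tau\kappa^{-2}\lesssim\eps^{2J+2}$, so the contraction principle applies.
\end{proof}

\begin{lem}\label{lem:app}
There are $\beta^{\rm app}=\beta^0+O(\eps^2)$ and
$u^{\rm app}=\sum_{j=0}^J\eps^{2j}u_j(t,\eps x)$, with smooth $u_j$ independent
of $\eps$, such that:
\begin{itemize}
\item $u^{\rm app}$ solves (\ref{eq:main}) on $[0,X]$, with $h=0$ and
$\beta=\beta^{\rm app}$, up to an error which is $O(\eps^{2J+2})$ in every
$C^m$ norm;
\item $u^{\rm app}=\beta_1^{\rm app}\cos t+i\beta_2^{\rm app}\sin t$ and
$\partial_xu^{\rm app}=-\kappa u^{\rm app}$ at $x=X$;
\item $\D u^{\rm app}=0$.
\end{itemize}
\end{lem}

\begin{proof}
The term $\tau f$ is part of the error. We insert $\sum\eps^{2j}u_j$ and
$\sum\eps^{2j}\beta^j$ in
\[
(\partial_t^2+1)u=\eps^2\big(\partial_y^2u-(G'+\beta_3\psi)(|u|^2)u\big),
\qquad|y|\leq L,
\]
and require that $u_j(t,-y)=\overline{u_j(t,y)}$. The function $u_0$ of Section
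3 extends smoothly with this symmetry. At order $\eps^2$, the projection $P$ of
the equation is (\ref{eq:ode}), and the projection $\Pi$ determines $\Pi u_1$.
Let $\V_0$ be the differential of $u\mapsto G'(|u|^2)u$ at $u_0$. For $j\geq1$,
the order $\eps^{2j+2}$ reads
\[
(\partial_t^2+1)u_{j+1}=\partial_y^2u_j-\V_0u_j-\beta_3^j\psi(|u_0|^2)u_0-S_j,
\]
where $S_j$ depends only on the terms of index less than $j$. As $\Pi u_j$ is
known, the projection $P$ is the differential equation of (\ref{eq:jac}) for
$\phi=Pu_j$, $\zeta=\beta^j$, with an additional known source. We impose the
conditions of (\ref{eq:jac}) at $L$. By Lemma \ref{lem:T}, we can choose
$\beta^j$ so that $\phi_1'(0)=\phi_2(0)=0$. Then $u_j$ has the required
symmetry, and the projection $\Pi$ determines $\Pi u_{j+1}$. Near $y=L$ the
equation is linear, so $\Pi u_j$ vanishes there for every $j$.
\end{proof}

\subsection{The defect map}

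For $z=(h,\zeta)$ with $\zeta\in\R^3$, put $\|z\|_{C^m}=\|h\|_{C^m}+|\zeta|$,
and let
\[
\mathcal B=\{z:\ \|z\|_{C^{20}}\leq\eps^{30}\}.
\]
For $z\in\mathcal B$ we take $\beta=\beta^{\rm app}+\zeta$. Since $g$ is smooth
and compactly supported, the solution of Lemma \ref{lem:tail} extends to a
solution $u_z$ of the semilinear wave equation (\ref{eq:main}) on $x\geq0$,
which depends smoothly on $z$. Our goal is to find a zero of
\[
\F(z)=\D u_z .
\]

\begin{prop}\label{prop:tame}
We have $\|\F(0)\|_s\lesssim\eps^{2J}$. For $z\in\mathcal B$,
\begin{equation}
u_z=u_0+O(\eps^2)\quad\text{in }C^{10},\text{ as a function of }
(t,y),\ 0\leq y\leq L.\label{eq:close}
\end{equation}
Moreover, there is an absolute constant $c$ such that, for $m\leq25s$,
\begin{align}
\|D\F(z)\theta\|_m&\lesssim\eps^{-c}
\big(\|\theta\|_{C^{m+3}}+\|z\|_{C^{m+3}}\|\theta\|_{C^2}\big),\label{eq:t1}\\
\|D^2\F(z)(\theta,\theta)\|_m&\lesssim\eps^{-c}
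\big(\|\theta\|_{C^{m+3}}+\|z\|_{C^{m+3}}\|\theta\|_{C^2}\big)\|\theta\|_{C^2}.
\label{eq:t2}
\end{align}
\end{prop}

\begin{proof}
The difference $v=u_z-u^{\rm app}$ has data $O(\eps^{2J+2})$ at $X$. It solves
(\ref{eq:lin}) with the potential $\V=Dg(u^{\rm app})$ computed for $z=0$, which
is $O(\eps^2)$ in every $C^m$. As long as $|v|_{15}\leq\eps$, the source is
$O(\eps^{30}+|v|_{15}^2)$ in $H^{15}$. Lemma \ref{lem:energy} and a continuity
argument give $|v|_{15}\lesssim\eps^{29}$. Using the equation to bound higher
derivatives in $x$, we get $v=O(\eps^{28})$ in $C^{10}_{t,x}$, whence
(\ref{eq:close}). For $z=0$, the same argument gives
$|v|_{s+1}\lesssim\eps^{2J+1}$, which bounds $\F(0)$.

For higher norms we use Moser's inequality \cite{Mo}: if
$\|u\|_{C^1}\lesssim1$ and $m\geq1$, then
\[
\|\tilde g(u)\|_{H^m}\lesssim\|\tilde g\|_{C^1}\|u\|_{H^m}+\|\tilde g\|_{C^m}.
\]
As $\|g\|_{C^1}\lesssim\eps^2$, the energy estimate for $\Pi u_z$ and
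Gronwall's lemma give $\|u_z\|_{H^{m+1}}\lesssim\eps^{-1}(1+\|z\|_{C^m})$. Let
$\theta=(\eta,\dot\zeta)$ and
$\dot g(u)=(\eta+\eps^2\dot\zeta_3\psi)(|u|^2)u$. The first and second
derivatives $v$, $\tilde v$ of $u_z$ in the direction $\theta$ solve
(\ref{eq:lin}) with $\V=Dg(u_z)$. Their data are $O(|\dot\zeta|)$ and
$O(|\dot\zeta|^2)$, and their sources are
\[
\dot g(u_z)\qquad\text{and}\qquad D^2g(u_z)(v,v)+2D\dot g(u_z)v.
\]
Up to a fixed power of $\eps$, Moser's inequality bounds $Dg(u_z)$ and
$D^2g(u_z)$ in $H^{m+1}$ by $1+\|z\|_{C^{m+3}}$. It also bounds $\dot g(u_z)$
and $D\dot g(u_z)$ by the right-hand side of (\ref{eq:t1}). Lemma
\ref{lem:energy} with index $0$ controls $\|v\|_{L^\infty}$ by
$\|\theta\|_{C^2}$ and $\|\tilde v\|_{L^\infty}$ by $\|\theta\|_{C^2}^2$, again
up to a fixed power of $\eps$. The same lemma with index $m+1$, and the product
estimate in $H^{m+1}\cap L^\infty$, then give (\ref{eq:t1}) and (\ref{eq:t2}).
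\end{proof}

We also need the main part of $D\F$. In view of (\ref{eq:duh}), define
$(\Lc\eta)_1=0$ and
\[
(\Lc\eta)_n=-\frac1\pi\int_0^X\!\!\int_0^{2\pi}
\eta(|u_z|^2)\,u_z\cos(nt+k_nx)\,dt\,dx,\qquad n\geq3.
\]
The intervals $I_0$ and $I_1$ will consist of regular values of $|u_0|^2$. By
(\ref{eq:close}) and the coarea formula, this implies
\begin{equation}
\|\eta(|u_z|^2)u_z\|_{L^1L^2}\lesssim\eps^{-1}\|\eta\|_{L^2}.\label{eq:coarea}
\end{equation}

\begin{prop}\label{prop:DF}
For $z\in\mathcal B$ and $\theta=(\eta,\dot\zeta)$,
\begin{equation}
\big\|(D\F(z)\theta)_{>1}-\Lc\eta\big\|_{1/2}
\lesssim\|\eta\|_{L^2}+\eps^2|\dot\zeta|,\label{eq:fast}
\end{equation}
and the first component satisfies
\begin{equation}
|(D\F(z)(\eta,0))_1|\lesssim\eps^{-2}\|\eta\|_{L^2},\qquad
|(D\F(z)(0,\dot\zeta))_1-T\dot\zeta|\lesssim\eps|\dot\zeta|.\label{eq:slow}
\end{equation}
\end{prop}

\begin{proof}
Let $v$ be as in the previous proof. By (\ref{eq:close}),
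$\V=\eps^2\V_0(t,\eps x)+O(\eps^4)$ in $C^1_{t,x}$. In particular
$\partial_x\V=O(\eps^3)$. Lemmas \ref{lem:energy} and \ref{lem:tail}, with
(\ref{eq:coarea}), give
\[
\sup_{[0,X]}|v|_0\lesssim B:=\eps^{-1}\|\eta\|_{L^2}+\eps|\dot\zeta|.
\]
This implies the first bound in (\ref{eq:slow}). If $\eta=0$, it shows that
$\Pi v=O(\eps|\dot\zeta|)$. Then $Pv$, as a function of $y$, solves
(\ref{eq:jac}) up to errors $O(\eps|\dot\zeta|)$, and the second bound follows.

Next, $\Pi v$ solves (\ref{eq:lin}) without potential, with data
$O(\eps^{2J+2}|\dot\zeta|)$ and with the source
\[
\Pi\big(\eta(|u_z|^2)u_z\big)+\Pi\V\Pi v
+\Pi\big(\V Pv+\eps^2\dot\zeta_3\psi(|u_z|^2)u_z\big).
\]
The first term produces the defect $\Lc\eta$. The second is $O(\eps B)$ in
$L^1H^1$. The third is $O(\eps B)$ in $L^\infty L^2$, and its derivative in $x$
is $O(\eps B)$ in $L^1L^2$. By Lemma \ref{lem:energy} and (\ref{eq:ibp}), the
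last two terms and the data contribute $O(\eps B)$ in the norm $|\cdot|_1$. On
the modes $n\geq3$ this norm controls $\|\D\cdot\|_{1/2}$, which proves
(\ref{eq:fast}).
\end{proof}

\section{Control of the radiation}

The purpose of this section is to invert $D\F$ up to a small error, which is
essentially confined to frequencies comparable with those of the data.

\begin{prop}\label{prop:control}
Let $\eps$ be small, $z\in\mathcal B$, $N\geq1/\eps$ and $r=r_{\leq N}$. There
exists $\theta=(\eta,\dot\zeta)$, with $\eta\in C_c^\infty(I_0\cup I_1)$ real,
such that
\begin{gather}
\|\theta\|_{C^m}\lesssim\eps^{-m-2}N^{m+1}\|r\|_0,\label{eq:c1}\\
\|D\F(z)\theta-r\|_0\leq q\|r\|_0,\qquad
\|(D\F(z)\theta)_{>64N}\|_0\lesssim N^{-1/2}\|r\|_0.\label{eq:c2}
\end{gather}
The constants do not depend on $z$, $N$ or $r$.
\end{prop}

\subsection{Stationary phase}

Since $0\leq b<a$, the derivative $\partial_t|u_0|^2$ vanishes only at $t=0$
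and $t=\pi/2$ modulo $\pi$. There $|u_0|^2$ equals $a^2$ or $b^2$, and
$|\partial_t^2|u_0|^2|=2(a^2-b^2)$. By Proposition \ref{prop:loop}, if $I_0$
and $I_1$ are short, they consist of regular values of $|u_0|^2$. The tangent to
the level curve $|u_0|^2=\rho$ is parallel to the $t$-axis exactly at the points
$y=Y_j(\rho)$, close to $y_j$, which are defined by
\[
a(Y_0)^2=\rho\quad\text{for }\rho\in I_0,\qquad
b(Y_1)^2=b(Y_2)^2=a(Y_3)^2=\rho\quad\text{for }\rho\in I_1.
\]
We call $j$ a \emph{branch}: $I_0$ has the branch $0$, and $I_1$ has the
branches $1,2,3$. Put $\omega_0=\omega_3=1$, $\omega_1=\omega_2=i$, and
\[
w_j(\rho)=-\frac2{\sqrt\pi}
\left(\frac{\rho\,|Y_j'(\rho)|}{(a^2-b^2)(Y_j(\rho))}\right)^{1/2}.
\]
Note that $1/|Y_j'|$ equals $2\sqrt\rho\,|a'|$ or $2\sqrt\rho\,|b'|$. By
Proposition \ref{prop:loop} (iii), we can fix $I_0$ and $I_1$ so short that
\begin{equation}
|w_2|\leq\frac q5|w_1|,\qquad\sup|Y_0'|\leq2\inf|Y_0'|,\qquad
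\sup|Y_1'|\leq2\inf|Y_j'|\quad(j=1,2,3).\label{eq:short}
\end{equation}

Let $I$ be one of the two intervals. Choose $\chi_1,\chi_2,\chi_3\in
C_c^\infty(I)$, with values in $[0,1]$, such that $\int\chi_1^2\geq|I|/2$,
$\chi_2=1$ on $\supp\chi_1$ and $\chi_3=1$ on $\supp\chi_2$. In the rest of
this section, sequences are indexed by odd $n\geq3$, and $\lambda_n=k_n/\eps$.

\begin{lem}\label{lem:sp}
Let $z\in\mathcal B$. For each branch $j$ of $I$ there are real phases
$\varphi_{j,n}$ and amplitudes $w_{j,n}=\omega_jw_j+O(\eps)$ in $C^2(I)$ such
that, for $\eta$ supported in $\supp\chi_2$,
\begin{equation}
(\eps k_n)^{1/2}(\Lc\eta)_n
=\sum_j\int\eta\,w_{j,n}\cos\varphi_{j,n}\,d\rho+e_n,\qquad
\sum_n\lambda_n|e_n|^2\lesssim\|\eta\|_{L^2}^2+\sum_n\lambda_n|e_n'|^2,
\label{eq:sp}
\end{equation}
in the following precise sense: $e_n=\lambda_n^{-1/2}e_n''+e_n'$ with
$\|e''\|_{\ell^2}\lesssim\|\eta\|_{L^2}$ and
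$|e_n'|\lesssim\lambda_n^{-1}\|\eta\|_{L^2}$. In particular, for $N\geq1$,
\begin{equation}
\Big(\sum_{k_n>N}|e_n|^2\Big)^{1/2}\lesssim(\eps/N)^{1/2}\|\eta\|_{L^2}.
\label{eq:rem}
\end{equation}
Moreover, with errors measured in $C^2(I)$,
\begin{equation}
\varphi_{j,n}'=\lambda_n(Y_j'+O(\eps)),\qquad
\varphi_{j,n}'-\varphi_{j,m}'=(\lambda_n-\lambda_m)(Y_j'+O(\eps)).
\label{eq:phase}
\end{equation}
\end{lem}

\begin{proof}
The integrand defining $\Lc\eta$ is $\pi$-periodic in $t$. Let $\Gamma_\rho$ be
the level curve $|u_z|^2=\rho$ in $(\R/\pi\mathbb Z)\times[0,L]$, let $dl$ be
its arc length, and let $\delta_n=\eps n/k_n\leq2\eps$. By the coarea formula,
\[
(\Lc\eta)_n=-\frac2{\pi\eps}\int\eta(\rho)\int_{\Gamma_\rho}
u_z\cos\big(\lambda_n(y+\delta_nt)\big)
\frac{dl}{|\nabla_{t,y}|u_z|^2|}\,d\rho.
\]
By (\ref{eq:close}), for $|\delta|\leq2\eps$ the locally defined function
$y+\delta t$ has exactly one critical point on $\Gamma_\rho$ for each branch,
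and it is uniformly non-degenerate. The critical value
$\tilde Y_j(\rho,\delta)$ is bounded in $C^4$, and equals $Y_j+O(\eps)$ in
$C^3(I)$. The curve does not meet $y=L$. It meets $y=0$ transversally at two
points $\pm t_*(\rho)$, where $t_*$ is $C^3$-close to
$\arccos(\sqrt\rho/A)$.

We apply the stationary phase formula \cite[Theorem 7.7.5]{Ho2}. For an
amplitude $\varpi$ bounded in $C^4$ and supported near a non-degenerate critical
point $t_0$ of a phase $\varphi$ bounded in $C^7$, it reads
\[
\int\varpi e^{i\lambda\varphi}dt
=\Big(\frac{2\pi}{\lambda|\varphi''(t_0)|}\Big)^{1/2}
\varpi(t_0)e^{i\lambda\varphi(t_0)\pm i\pi/4}+O(\lambda^{-3/2}).
\]
Near a critical point we parametrize $\Gamma_\rho$ by $t$. Up to $O(\eps)$, we
then have $\varpi(t_0)=\omega_j\sqrt\rho\,|Y_j'|$ and
$|\varphi''(t_0)|=2(a^2-b^2)|Y_j'|$. This gives the main terms, with
$\varphi_{j,n}=\lambda_n\tilde Y_j(\cdot,\delta_n)\pm\pi/4$.

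Away from the critical points we integrate by parts twice. The two endpoints
contribute $\lambda_n^{-1}\varpi_n(\rho)\sin(nt_*(\rho))$ to the inner
integral, with $\varpi_n$ bounded in $C^2(I)$. Since $t_*'$ does not vanish,
the Gram matrix of the functions $\chi_3\varpi_n\sin(nt_*)$ has entries
$O((1+|n-m|)^{-2})$, so it is bounded on $\ell^2$. This accounts for $e''$. All
other contributions to the inner integral are $O(\lambda_n^{-3/2})$, and they
form $e'$.

Finally, for $m<n$ we have $\lambda_m|\delta_n-\delta_m|\lesssim1$ and
$\lambda_n-\lambda_m\geq(n-m)/\eps$. This gives (\ref{eq:phase}).
\end{proof}

By (\ref{eq:phase}) and two integrations by parts, for
$\varpi\in C^2$ supported in $\supp\chi_3$,
\begin{equation}
\int\varpi\cos\varphi_{j,n}\cos\varphi_{j,m}\,d\rho
=\frac{\mathbf 1_{n=m}}2\int\varpi\,d\rho
+O\Big(\frac{\eps^2\|\varpi\|_{C^2}}{(1+|n-m|)^2}\Big).\label{eq:gram}
\end{equation}
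By Schur's test we deduce that, for small $\eps$ and $\eta$ supported in
$\supp\chi_2$,
\begin{equation}
\begin{gathered}
\Big\|\int\eta\cos\varphi_{j,n}\Big\|_{\ell^2}\leq|I|^{1/2}\|\eta\|_{L^2},\\
\Big\|\int\eta\,(w_{j,n}-\omega_jw_j)\cos\varphi_{j,n}\Big\|_{\ell^2}
\lesssim\eps\|\eta\|_{L^2}.
\end{gathered}\label{eq:bessel}
\end{equation}
In particular, $\|\Lc\eta\|_0\lesssim\eps^{-1/2}\|\eta\|_{L^2}$.

\subsection{The moment problem}

The interval $I_1$ controls the imaginary part of the defect, and $I_0$
controls its real part.

\begin{lem}\label{lem:moment}
Let $N\geq1/\eps$, and let $r=r_{\leq N}$ be real with $r_1=0$. There are real
functions $\eta_j\in C_c^\infty(I_j)$, $j=0,1$, such that
\begin{gather*}
\|\eta_j\|_{H^m}\lesssim\eps^{1/2}(N/\eps)^m\|r\|_0,\qquad
\|(\Lc\eta_j)_{>8N}\|_0\lesssim N^{-1/2}\|r\|_0,\\
\|\Lc\eta_0-r\|_0\lesssim\eps^{1/2}\|r\|_0,\qquad
\|\im\Lc\eta_1-r\|_0\leq\Big(\frac q2+C\eps^{1/2}\Big)\|r\|_0.
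\end{gather*}
\end{lem}

\begin{proof}
Let $c_n=(\eps k_n)^{1/2}r_n$, so that $\|c\|_{\ell^2}=\eps^{1/2}\|r\|_0$. For
$j\in\{0,1\}$ and $I=I_j$, consider first
\[
\eta=\frac{2\chi_1^2}{w_j\int\chi_1^2}\sum_mc_m\cos\varphi_{j,m}.
\]
By (\ref{eq:gram}), for small $\eps$,
\[
\Big\|\int\eta\,w_j\cos\varphi_{j,n}-c_n\Big\|_{\ell^2}
\lesssim\eps^2\|c\|_{\ell^2},\qquad
\|w_j\eta\|_{L^2}^2\leq\frac5{|I|}\|c\|_{\ell^2}^2.
\]
If $j=0$ there is no other branch, and Lemma \ref{lem:sp} with
(\ref{eq:bessel}) gives $\|\Lc\eta-r\|_0\lesssim\eps^{1/2}\|r\|_0$. If $j=1$,
the main term of the branch $3$ is real. By (\ref{eq:short}) and
(\ref{eq:bessel}), that of the branch $2$ has $\ell^2$ norm at most
\[
|I|^{1/2}\,\frac q5\,\|w_1\eta\|_{L^2}\leq\frac q2\|c\|_{\ell^2}.
\]
So $\eta$ satisfies the required bound on $\im\Lc\eta-r$.

It remains to smooth $\eta$. Let $\Lambda=2N\eps^{-1}\sup|Y_j'|$, and let
$\eta_j$ be the product of $\chi_2$ with the inverse Fourier transform of
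$\mathbf 1_{|\nu|\leq\Lambda}\hat\eta(\nu)$. The $H^m$ bounds are then clear.
For $k_m\leq N$ we have $|\varphi_{j,m}'|\leq\frac34\Lambda$. Two integrations
by parts thus give $|\hat\eta(\nu)|\lesssim\nu^{-2}N^{1/2}\|c\|_{\ell^2}$ for
$|\nu|\geq\Lambda$. Hence $\|\eta_j-\eta\|_{L^2}\lesssim\eps\|c\|_{\ell^2}$,
and the estimates proved for $\Lc\eta$ hold for $\Lc\eta_j$.

Finally, let $k_n>8N$ and let $j'$ be any branch of $I$. By (\ref{eq:short}),
$\Lambda\leq\frac12\lambda_n\inf|Y_{j'}'|$. So, for $|\nu|\leq\Lambda$, the
phases $\nu\rho\pm\varphi_{j',n}$ have derivatives comparable to $\lambda_n$,
and
\[
\Big|\int\eta_j\,w_{j',n}\cos\varphi_{j',n}\Big|
\lesssim\lambda_n^{-2}\int_{|\nu|\leq\Lambda}|\hat\eta|
\lesssim\lambda_n^{-3/2}\|c\|_{\ell^2}.
\]
Together with (\ref{eq:rem}), this bounds $(\Lc\eta_j)_{>8N}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}]
Let $\eta_1$ be given by Lemma \ref{lem:moment} for the data $\im r_{>1}$. Let
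$\eta_0$ be given by the same lemma, with $8N$ in place of $N$, for the data
$\re(r_{>1}-\Lc\eta_1)_{\leq8N}$, whose norm is $O(\|r\|_0)$. Then
$\eta=\eta_0+\eta_1$ satisfies $\|\eta\|_{L^2}\lesssim\eps^{1/2}\|r\|_0$ and
\[
\|\Lc\eta-r_{>1}\|_0\leq\Big(\frac q2+C\eps^{1/2}\Big)\|r\|_0,\qquad
\|(\Lc\eta)_{>64N}\|_0\lesssim N^{-1/2}\|r\|_0.
\]
By (\ref{eq:slow}) and Lemma \ref{lem:T}, we can choose $\dot\zeta$ such that
$\theta=(\eta,\dot\zeta)$ satisfies $(D\F(z)\theta)_1=r_1$, with
\[
|\dot\zeta|\lesssim|r_1|+\eps^{-2}\|\eta\|_{L^2}\lesssim\eps^{-3/2}\|r\|_0.
\]
The right-hand side of (\ref{eq:fast}) is then $O(\eps^{1/2}\|r\|_0)$. As its
left-hand side is measured in $\|\cdot\|_{1/2}$, both bounds of (\ref{eq:c2})
follow. The bound (\ref{eq:c1}) follows from the Sobolev embedding.
\end{proof}

\section{Construction of the periodic solution}

We now iterate Proposition \ref{prop:control}, doubling the frequency at each
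step. The very small value of $q$ in (\ref{eq:param}) makes up for the factor
$64$ in (\ref{eq:c2}).

\begin{prop}\label{prop:iter}
For a suitable $J$ and all small $\eps$, there is a sequence
$z_j\in\mathcal B$, convergent in $C^{\sigma-2}$, such that
$\|\F(z_j)\|_0\to0$.
\end{prop}

\begin{proof}
Let $K=c+60s$, with $c$ as in Proposition \ref{prop:tame}; we may assume that
$c$ is an integer. All the negative powers of $\eps$ below are bounded by
$\eps^{-K}$. Set
\[
M=5K+60,\qquad J=M\sigma,\qquad N_j=2^j\eps^{-M}.
\]
Let $z_0=0$. Given $z_j$, let $r^j=\F(z_j)$, and let $z_{j+1}=z_j+\theta_j$,
where $\theta_j$ is provided by Proposition \ref{prop:control} for $z=z_j$,
$N=N_j$ and $r=-r^j_{\leq N_j}$. We prove by induction that
$z_j\in\mathcal B$ and
\begin{equation}
\|r^j\|_0\leq N_j^{-\sigma},\qquad\|r^j\|_s\leq2^{-s}N_j.\label{eq:ind}
\end{equation}
For $j=0$ this holds because $\|\F(0)\|_s\lesssim\eps^{2J}=N_0^{-2\sigma}$.
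Assume it up to the index $j$, and write $N=N_j$. The constants below do not
depend on $j$.

By (\ref{eq:c1}), $\|\theta_i\|_{C^m}\lesssim\eps^{-m-2}N_i^{m+1-\sigma}$ for
$i\leq j$. Summing, we get
\begin{equation}
\sum_{i\leq j}\|\theta_i\|_{C^{\sigma-2}}\lesssim\eps^{-\sigma}N_0^{-1},\qquad
\|z_j\|_{C^m}+\|z_{j+1}\|_{C^m}\lesssim\eps^{-m-2}N^m.\label{eq:sum}
\end{equation}
In particular $z_{j+1}\in\mathcal B$. By Taylor's formula,
\[
r^{j+1}=r^j_{>N}+e+Q,\qquad e=r^j_{\leq N}+D\F(z_j)\theta_j,
\]
where (\ref{eq:t2}) gives $\|Q\|_m\lesssim\eps^{-K}N^{m+9-2\sigma}$ for
$m\in\{0,s\}$. For small $\eps$ we therefore have
$\|Q\|_0\leq qN^{-\sigma}$ and $\|Q\|_s\leq qN$.

By (\ref{eq:ind}), $\|r^j_{>N}\|_0\leq N^{-s}\|r^j\|_s\leq2^{-s}N^{-\sigma}$,
and by (\ref{eq:c2}), $\|e\|_0\leq qN^{-\sigma}$. Hence
\[
\|r^{j+1}\|_0\leq(2^{-s}+2q)N^{-\sigma}\leq N_{j+1}^{-\sigma}.
\]
For the higher norm, we first note that
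$\|e_{\leq64N}\|_s\leq(64N)^sqN^{-\sigma}=2^{-2s}N$. Next,
$e_{>64N}=(D\F(z_j)\theta_j)_{>64N}$, so (\ref{eq:c2}), (\ref{eq:t1}) and
(\ref{eq:sum}) give
\[
\|e_{>64N}\|_0\lesssim N^{-\sigma-1/2},\qquad
\|e_{>64N}\|_{25s}\lesssim\eps^{-K}N^{25s+6-\sigma}.
\]
By interpolation, $\|e_{>64N}\|_s\lesssim\eps^{-K}N^{1-6/25}$. By the choice of
$M$, this is at most $qN$ for small $\eps$. We conclude that
\[
\|r^{j+1}\|_s\leq(2^{-s}+2^{-2s}+2q)N\leq2^{-s}N_{j+1}.
\]
This closes the induction, and the convergence follows from (\ref{eq:sum}).
\end{proof}

It remains to pass to the limit and to check the sign of the nonlinear energy.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(h,\zeta)$ be the limit of $z_j$, and let $\beta=\beta^{\rm app}+\zeta$.
By (\ref{eq:close}), Lemma \ref{lem:tail} and Ascoli's theorem, a subsequence of
$u_{z_j}$ converges locally in $C^2$ to a solution $u$ of (\ref{eq:main}) on
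$x\geq0$. This solution is $2\pi$-periodic in $t$, and decays exponentially
together with its first derivatives. For small $\eps$ it is non-zero, and
\[
|u|^2\leq A^2+1\leq\frac1{4\gamma}.
\]
Since $\D u=0$, we have $\im u=0$ and $\re\partial_xu=0$ on $x=0$. By the
equation, $\im\partial_x^2u=0$ there as well. Thus
$u(t,-x)=\overline{u(t,x)}$ extends $u$ to a $C^2$ solution on the whole plane.

Let $\tilde\chi$ be a smooth cut-off with values in $[0,1]$, equal to $1$ on
$[0,\frac1{4\gamma}]$ and supported in $[0,\frac1{2\gamma}]$. Define
\[
\widetilde W(\rho)=\tilde\chi(\rho)\Big(\eps^2\big(G(\rho)-\mu\rho\big)
+\int_0^\rho(\eps^2\beta_3\psi+h)\Big).
\]
This function is of class $C^{\sigma-1}$, is supported in
$[1,\frac1{2\gamma}]$, and satisfies $|\widetilde W'|\lesssim\eps^2$. The
integral vanishes for $\rho\leq3$. It is $O(\eps^4)$ everywhere, because
$\beta_3=O(\eps^2)$ and $|h|\leq\eps^{30}$. By (\ref{eq:Gpos}), it follows that
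$\widetilde W\geq0$ for small $\eps$.

With $m_0^2=1+\eps^2\mu$, the equation satisfied by $u$ is
\[
\partial_t^2u-\partial_x^2u+m_0^2u+\tau|u|^\alpha u
+\widetilde W'(|u|^2)u=0.
\]
Let $\lambda=(m_0^2/\tau)^{1/\alpha}$ and
$W(\rho)=(m_0\lambda)^{-2}\widetilde W(\lambda^2\rho)$. Then $W\geq0$,
$|W'|\lesssim\eps^2$, and $\lambda^{-1}u(t/m_0,x/m_0)$ is the required periodic
solution of (\ref{eq:kg}). As $F>0$ on $(0,\infty)$, Proposition
\ref{prop:nosol} shows that this solution does not scatter and that the equation
has no standing wave.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations,
I. Existence of a ground state, \emph{Arch. Rational Mech. Anal.} 82 (1983),
313--345.

\bibitem{BMW} B. Birnir, H. P. McKean and A. Weinstein, The rigidity of
sine-Gordon breathers, \emph{Comm. Pure Appl. Math.} 47 (1994), 1043--1051.

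\bibitem{BCLS} C. Blank, M. Chirilus-Bruckner, V. Lescarret and G. Schneider,
Breather solutions in periodic media, \emph{Comm. Math. Phys.} 302 (2011),
815--841.

\bibitem{Br} P. Brenner, On scattering and everywhere defined scattering
operators for nonlinear Klein--Gordon equations, \emph{J. Differential
Equations} 56 (1985), 310--344.

\bibitem{CSZ} E. J. Copeland, P. M. Saffin and S.-Y. Zhou, Charge-swapping
Q-balls, \emph{Phys. Rev. Lett.} 113 (2014), 231603.

\bibitem{De} J. Denzler, Nonpersistence of breather families for the perturbed
sine Gordon equation, \emph{Comm. Math. Phys.} 158 (1993), 397--430.

\bibitem{GV} J. Ginibre and G. Velo, Time decay of finite energy solutions of
the non linear Klein--Gordon and Schr\"odinger equations, \emph{Ann. Inst. H.
Poincar\'e Phys. Th\'eor.} 43 (1985), 399--442.

\bibitem{GGSZ} O. M. L. Gomide, M. Guardia, T. M. Seara and C. Zeng, On small
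breathers of nonlinear Klein--Gordon equations via exponentially small
homoclinic splitting, \emph{Invent. Math.} 240 (2025).

\bibitem{Ho1} L. H\"ormander, The boundary problems of physical geodesy,
\emph{Arch. Rational Mech. Anal.} 62 (1976), 1--52.

\bibitem{Ho2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, 1983.

\bibitem{IMN} S. Ibrahim, N. Masmoudi and K. Nakanishi, Scattering threshold
for the focusing nonlinear Klein--Gordon equation, \emph{Anal. PDE} 4 (2011),
405--460.

\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and
blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in
the radial case, \emph{Invent. Math.} 166 (2006), 645--675.

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, Nonexistence of small,
odd breathers for a class of nonlinear wave equations, \emph{Lett. Math. Phys.}
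107 (2017), 921--931.

\bibitem{Lu} N. Lu, Small generalized breathers with exponentially small tails
for Klein--Gordon equations, \emph{J. Differential Equations} 256 (2014),
745--770.

\bibitem{MS} C. S. Morawetz and W. A. Strauss, Decay and scattering of
solutions of a nonlinear relativistic wave equation, \emph{Comm. Pure Appl.
Math.} 25 (1972), 1--31.

\bibitem{Mo} J. Moser, A rapidly convergent iteration method and non-linear
partial differential equations, I, \emph{Ann. Scuola Norm. Sup. Pisa} 20
(1966), 265--315.

\bibitem{N1} K. Nakanishi, Energy scattering for nonlinear Klein--Gordon and
Schr\"odinger equations in spatial dimensions 1 and 2, \emph{J. Funct. Anal.}
169 (1999), 201--225.

\bibitem{N2} K. Nakanishi, Remarks on the energy scattering for nonlinear
Klein--Gordon and Schr\"odinger equations, \emph{Tohoku Math. J.} 53 (2001),
285--303.

\bibitem{Ru} D. L. Russell, Nonharmonic Fourier series in the control theory of
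distributed parameter systems, \emph{J. Math. Anal. Appl.} 18 (1967), 542--560.

\bibitem{SK} H. Segur and M. D. Kruskal, Nonexistence of small-amplitude
breather solutions in $\phi^4$ theory, \emph{Phys. Rev. Lett.} 58 (1987),
747--750.

\bibitem{We} A. Weinstein, Periodic nonlinear waves on a half-line,
\emph{Comm. Math. Phys.} 99 (1985), 385--388.

\end{thebibliography}

\end{document}
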